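\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathsf T}
\newcommand{\haf}{\operatorname{haf}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The Anticoncentration Threshold for Real Gram Hafnians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a $k\times2n$ matrix of independent standard real Gaussians. We
prove that $\haf(X^{\T}X)$, divided by its root mean square, has a bounded
density for every $k\ge2$, with maximum
\[
 \exp\bigl\{\Theta\bigl(\min\{n,\,n^{5/2}k^{-3/2}\}\bigr)+O(\log 2n)\bigr\}.
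\]
Polynomial anticoncentration therefore holds exactly when $k$ is at least of
order $n^{5/3}/(\log n)^{2/3}$. It was known for $k$ at least of order
$n^2/\log n$, and boundedness was known for $k\ge n+1$. The proof relates
truncated hafnian moments to spiked Wishart matrices and uses them to control
tensors of higher cofactors.
\end{abstract}

\section{Introduction}

An additive estimate of a random quantity is also a relative estimate
whenever the quantity is not too small. Hardness arguments for boson sampling
\cite{AA} and Gaussian boson sampling \cite{Ham} therefore ask whether a
random permanent or hafnian usually lies within a polynomial factor of its
root mean square. In the Gram model $\haf(X^{\T}X)$, the row dimension $k$
counts squeezed inputs and the column dimension $2n$ counts photons. The
question is how large $k$ must be.

Koehler and Leung \cite{KL} settled the problem for Gaussian permanents by
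Fourier compression. Zhao \cite{Z} extended their method to real Gram
hafnians. For $k\ge n+1$ he obtained a bounded density, and for $k\ge 2n$ his
bound on the normalized peak is $n^{3/8}e^{O(1+n^2/k)}$. He left open both
boundedness for smaller $k$ and the location of the transition. For complex
entries, the symmetric model is treated in \cite{Pant,ZC}, and the Gram bound
of \cite{ZC} is again polynomial for $k\gtrsim n^2/\log n$. That scale is the
exact threshold for the fourth moment criterion in the complex model
\cite{Shou,ZM}.

We answer both questions for the real model. The correct exponent is
$n^{5/2}k^{-3/2}$ rather than $n^2/k$.

The exponent comes from the spectral edge. Weighting the law of $X$ by the
squared hafnian affects the spectrum of $X^{\T}X$ as a covariance spike does.
This spike exceeds the Baik--Ben Arous--P\'ech\'e threshold \cite{BBP} by a
relative amount of order $\sqrt{n/k}$. The second moment is thus carried by
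matrices with an outlying eigenvalue, which are exponentially rare on the
scale $n(n/k)^{3/2}$. This gives the lower bound on the peak.

The upper bound has three steps. A fourth moment, truncated to exclude
outliers, shows that tensors of higher cofactors have no dominant direction.
A Lindeberg type comparison in $k$ then shows that one such tensor is not too
small. Exposing the remaining columns transfers this estimate to the
conditional variance of the hafnian. The use of the spectrum to remove rare
contributions to a moment is in the spirit of Du and Huang's work on the
critical Sherrington--Kirkpatrick model \cite{DH}. The comparison in $k$ ends
in the range covered by \cite{Z}, whose inequality we use as an input.

We state the results next and then treat cofactors, truncated moments, rows
and columns in that order. Section~\ref{sec:few} handles $k=O(n)$ by a
separate argument. The appendix proves the edge estimates.

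\section{Main results}

Let $x_1,x_2,\ldots$ be independent standard Gaussian columns in $\R^k$, and
let $W^{(j)}$ be the Gram matrix of the first $j$ of them. Put $N=2n$ and
$H_{k,n}=\haf W^{(N)}$. We recall some elementary facts, valid for all
$k\ge1$, from \cite[Sections~3 and~7.2]{Z}. With
$(a)_n=a(a+1)\cdots(a+n-1)$,
\[
 \sigma_{k,n}^2:=\E H_{k,n}^2=(2n)!\,(k/2)_n/n!.
\]
Given $x_1,\ldots,x_{N-1}$, the hafnian is centered Gaussian with an almost
surely positive variance $V_{k,n}$. Put
$\widehat V_{k,n}=V_{k,n}/\sigma_{k,n}^2$. The optimal interval coefficient is
\begin{equation}\label{eq:B}
 B^*_{k,n}:=\sup_{z\in\R,\ \varepsilon>0}
 \frac{\Pp\{|H_{k,n}-z|\le\varepsilon\sigma_{k,n}\}}{\varepsilon}
 =\sqrt{2/\pi}\;\E\widehat V_{k,n}^{-1/2}.
\end{equation}
It is finite exactly when $H_{k,n}$ has a bounded density $f_{k,n}$. In that
case the density is continuous and maximal at zero, and
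$B^*_{k,n}=2\sigma_{k,n}f_{k,n}(0)$. Define
\[
 \Lambda_{k,n}:=\min\{n,\ n^{5/2}k^{-3/2}\}.
\]
The letters $c,C$ denote positive absolute constants that may change from
line to line.

\begin{theorem}[Order of the optimal coefficient]\label{thm:main}
For all $n\ge1$ and $k\ge2$, the law of $H_{k,n}$ has a bounded continuous
density, and
\begin{equation}\label{eq:main}
 N^{-C}e^{c\Lambda_{k,n}}\le B^*_{k,n}\le N^{C}e^{C\Lambda_{k,n}}.
\end{equation}
Moreover,
\begin{equation}\label{eq:L1}
 \E|H_{k,n}|\le N^Ce^{-c\Lambda_{k,n}}\sigma_{k,n}.
\end{equation}
\end{theorem}

\begin{proof}
Section~\ref{sec:lower} proves \eqref{eq:L1}. The lower bound follows,
because Markov's inequality gives $B^*_{k,n}\ge\sigma_{k,n}/(4\E|H_{k,n}|)$.
Proposition~\ref{prop:many} gives the upper bound for $k\ge N/\tau_0^2$,
where $\tau_0$ is an absolute constant. For smaller $k$ we have
$\sigma_{k,n}\le C^nn!$ and $\Lambda_{k,n}\ge cn$, so
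Proposition~\ref{prop:few} applies.
\end{proof}

The condition $k\ge2$ is necessary. For $k=1$ the hafnian is a multiple of a
product of $2n$ independent Gaussians, whose density is unbounded.

\begin{corollary}[Threshold for polynomial small balls]
For integers $k_n\ge2$, the following are equivalent as $n\to\infty$.
\begin{enumerate}
\item[(i)] $k_n=\Omega\bigl(n^{5/3}/(\log n)^{2/3}\bigr)$.
\item[(ii)] $B^*_{k_n,n}\le n^{O(1)}$.
\item[(iii)] For some fixed $\alpha$, eventually
$\Pp\{|H_{k_n,n}|\le n^{-\alpha}\sigma_{k_n,n}\}\le1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (i) says that $\Lambda_{k_n,n}=O(\log n)$. It implies (ii) by
\eqref{eq:main}, and (ii) implies (iii) by \eqref{eq:B}. Finally, (iii)
implies (i) by \eqref{eq:L1}.
\end{proof}

\section{Inverse moments and higher cofactors}

For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the
Frobenius norm. We use two standard Gaussian facts. For $j\le k$, the singular
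values of a standard $k\times j$ Gaussian matrix are within $\sqrt j+t$ of
$\sqrt k$, outside probability $2e^{-t^2/2}$ \cite[Theorem~II.13]{DS}. For
fixed $q$, a Gaussian polynomial of degree $l$ satisfies
$\|P\|_{L^q}\le C_q^l\|P\|_{L^1}$ \cite[Chapter~5]{Jan}.

The input from \cite[Proposition~6.1]{Z} is the inequality
\[
 \E\exp(-tV_{k,n})\le\E\exp(-t\chi^2_k\chi^2_{2n-1}V_{k-1,n-1}),
 \qquad t\ge0,\ n\ge2,
\]
with independent factors on the right. Integrate it against $t^{s-1}dt$ and
iterate down to $V_{k-n+1,1}\sim\chi^2_{k-n+1}$. Since
$\E(\chi_a^2)^{-s}\le a^{-s}e^{C/a}$ for $a\ge3$ and $0<s\le1.45$, we get
\begin{equation}\label{eq:zhao}
 \E\widehat V_{k,n}^{-s}\le N^Ce^{Cn^2/k},\qquad k\ge4n,\quad 0<s\le1.45.
\end{equation}

Identify a symmetric tensor $\psi$ of order $d$ on $\R^j$ with the polynomial
$\langle\psi,u^{\otimes d}\rangle/\sqrt{d!}$. The squarefree monomials $u^I$
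are then orthonormal, and the adjoint of $\partial_i$ is multiplication by
$u_i$. Let $\rho_t=\rho_t(\psi)$ be the partial trace of
$\psi\psi^{\T}/\|\psi\|^2$ over $d-t$ factors. This matrix is positive
semidefinite with trace one. For any tensor $A$ of order $t$,
\begin{equation}\label{eq:rho}
 \|A(\partial)\psi\|^2=\frac{d!}{(d-t)!}\|\psi\|^2\langle A,\rho_tA\rangle .
\end{equation}

For $j-d=2\nu\ge0$, define the cofactor tensor and its normalized energy by
\[
 \psi_{j,d}=\sum_{|I|=d}\haf\bigl(W^{(j)}_{-I}\bigr)u^I,\qquad
 Z_{j,d}=\frac{\|\psi_{j,d}\|^2}{\binom jd\sigma_{k,\nu}^2},
\]
where $W_{-I}$ omits the rows and columns in $I$. Thus $Z_{j,d}$ is the
average normalized squared hafnian over all sets of $2\nu$ columns among the
first $j$, and $\E Z_{j,d}=1$. Expansion along the last column gives
$V_{k,n}=\psi_{N-1,1}^{\T}W^{(N-1)}\psi_{N-1,1}$, so
\begin{equation}\label{eq:VZ}
 \lambda_{\min}(W^{(N-1)})Z_{N-1,1}\le(k+N-2)\widehat V_{k,n}
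 \le\lambda_{\max}(W^{(N-1)})Z_{N-1,1}.
\end{equation}

Our moment estimates will bound $\rho_t$ only up to an exponentially large
factor. Parts (a) and (b) below remove that factor for small $t$ by taking a
high root. Part (c) is due to Tennie, Vedral and Schilling \cite{TVS}.

\begin{lemma}[Partial traces]\label{lem:tensor}
Let $\psi\ne0$ be a symmetric tensor of order $d$ on $\R^j$, and let
$b,M\ge1$ be integers.
\begin{enumerate}
\item[(a)] If $bM\le d$, then
$\|\rho_b\|_F\le M/\lfloor d/b\rfloor+\|\rho_{bM}\|_F^{1/M}$.
\item[(b)] Suppose $3M\le d$, $M\le dr$, $A\ge1$, and $\|\rho_t\|\le A^Mr^t$
for $t\le3M$. Then $\|\rho_2\|\le24Ar^2$.
\item[(c)] If $\psi$ is multiaffine, then $\|\rho_1\|\le1-(d-1)/j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\|\psi\|=1$.

(a) For $y_i\in[0,1]$, the elementary symmetric polynomials satisfy
$(t+1)e_{t+1}\ge(\sum y_i-t)e_t$. Hence $M!\,e_M\ge(\sum y_i-M)_+^M$. Apply
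this to $L=\lfloor d/b\rfloor$ commuting copies of $\rho_b/\|\rho_b\|_F$,
acting on disjoint blocks of $b$ factors. Evaluating at $\psi$ and using the
Jensen and Cauchy--Schwarz inequalities gives
$(L\|\rho_b\|_F-M)_+^M\le L^M\|\rho_{bM}\|_F$.

(b) Put $h=dr\ge M$. View a unit top eigenvector of $\rho_2$ as a symmetric
matrix with eigenpairs $(\beta_l,v_l)$, so that $\sum\beta_l^2=1$. Set
$\mathsf B=\sum\beta_l\partial_{v_l}^2$ and
$\mathsf n_l=\partial_{v_l}^*\partial_{v_l}$. The commutation relations give
\[
 \mathsf B\mathsf B^*=\mathsf B^*\mathsf B+2+4\sum_l\beta_l^2\mathsf n_l,
 \qquad
 (\partial_{v_l}^*)^M\partial_{v_l}^M=\prod_{i=0}^{M-1}(\mathsf n_l-i)
 \succeq(\mathsf n_l-M)_+^M.
\]
Let $a_i=\|\mathsf B^i\psi\|^2$ and $q_i=a_i/a_{i-1}$, so
$q_1=d(d-1)\|\rho_2\|$. Suppose that $1\le i\le M$ and $a_i\ge h^{2i}$. By
Jensen's inequality and \eqref{eq:rho}, the Rayleigh quotient of $\mathsf n_l$
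at $\mathsf B^i\psi$ is at most $M+(A^Mh^{2i+M}/a_i)^{1/M}\le2Ah$. Therefore
\[
 a_i^2\le a_{i-1}\|\mathsf B^*\mathsf B^i\psi\|^2
 \le a_{i-1}(a_{i+1}+10Ah\,a_i),
\]
that is, $q_{i+1}\ge q_i-10Ah$. If $q_1>12Ah^2$, induction gives $q_i>2Ah^2$
for all $i\le M$. This contradicts $a_M\le A^Mh^{2M}$.

(c) Let $v$ be a unit vector and $y_J=\sum_{l\in J}v_l^2$. On multiaffine
polynomials, the adjoint of $\partial_v$ sends $(\phi_J)_{|J|=d-1}$ to
$(\sum_{i\in I}v_i\phi_{I-i})_{|I|=d}$. In the squared norm of the image,
bound each cross term $2v_iv_l\phi_{I-i}\phi_{I-l}$ either by
$v_i^2\phi_{I-i}^2+v_l^2\phi_{I-l}^2$ or by
$v_l^2\phi_{I-i}^2+v_i^2\phi_{I-l}^2$. This yields the two bounds
$\sum_J d(1-y_J)\phi_J^2$ and $\sum_J(1+(j-d)y_J)\phi_J^2$. Their average with
weights $1-d/j$ and $d/j$ is $d(j-d+1)\|\phi\|^2/j$. Now use \eqref{eq:rho}.
\end{proof}

\section{Moments truncated at the spectral edge}

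For a Gram matrix $W=X^{\T}X$ with $X\in\R^{k\times j}$, write
$\widehat W=(W-(k+j)I)/\sqrt{kj}$.

\begin{lemma}[Edge estimates]\label{lem:edge}
Let $j\ge4$, $k\ge j/4$ and $0<R\le1$.
\begin{enumerate}
\item[(a)] If $X$ is standard Gaussian, then
$\Pp\{\lambda_{\max}(\widehat W)>2+R^2\}\le Cje^{-cjR^3}$. For $k\ge4j$ the
same bound holds for $-\widehat W$.
\item[(b)] Let the rows of $X$ be independent $N(0,\Sigma\oplus I_{j-4})$,
where $\Sigma\succ0$ has an eigenvalue $1+\vartheta\sqrt{j/k}$ with
$1+R\le|\vartheta|\le5$. If $\vartheta<0$, assume $k\ge j$. Then
$\Pp\{\lambda_{\max}(\operatorname{sgn}(\vartheta)\widehat W)\le2+R^2/4\}
\le Ce^{-cjR^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}See Appendix~\ref{app:edge}.\end{proof}

\subsection{Reduction to a principal block}

Fix $b\in\{2,4\}$. For a power series in $u\in\R^{j\times b}$, let
$\mathcal L$ extract the coefficient of $\prod_{i,a}u_{ia}$. Then
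$(\haf W)^b=\mathcal L\exp(\tr(u^{\T}Wu)/2)$. Related replica representations
are used for untruncated moments in \cite{Fac,Shou,ZM}.

Put $Q=u^{\T}u$, and let $\partial_{aa'}$ be the derivative in the entry
$Q_{aa'}=Q_{a'a}$. For every polynomial $P$,
\begin{equation}\label{eq:Lop}
 \mathcal L[P(u^{\T}u)]=\mathcal D^jP(0),\qquad
 \mathcal D=\begin{cases}\partial_{12},&b=2,\\
 \partial_{12}\partial_{34}+\partial_{13}\partial_{24}
 +\partial_{14}\partial_{23},&b=4.\end{cases}
\end{equation}
It suffices to check this on exponentials of linear functions of $Q$, where
the left side factors over the rows of $u$.

Let $W=W^{(j)}$, let $W_{[b]}$ be its leading $b\times b$ block, and let $\G$
be an event determined by its spectrum. An orthogonal matrix carries $u$ to
$Q^{1/2}$ padded with zero rows. Hence
\begin{equation}\label{eq:rot}
 \E[\mathbf 1_\G(\tr u^{\T}Wu)^p]=\E[\mathbf 1_\G(\tr QW_{[b]})^p].
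\end{equation}
We also record a consequence of Stirling's formula. If $\nu\ge1$ and
$k\ge\nu/2$, then
\begin{equation}\label{eq:stirling}
 \lambda^{-2\nu}(1-\lambda^2)^{-k/2}\le C\sqrt\nu\,\frac{(k/2)_\nu}{\nu!}
 \qquad\text{for }\lambda=\sqrt{\frac{2\nu}{k+2\nu}}.
\end{equation}

\subsection{The second moment and the lower bound}\label{sec:lower}

\begin{proof}[Proof of \eqref{eq:L1}]
We may assume $n\ge2$. First let $k\ge n/2$, and put $\tau=\sqrt{N/k}\le2$ and
$R=\min\{1,\tau\}$. Then $NR^3\ge\Lambda_{k,n}$. Take $j=N$ and
$\G=\{\lambda_{\max}(\widehat W)\le2+R^2/4\}$. Equations \eqref{eq:Lop} and
\eqref{eq:rot} with $b=2$ give the identity in
\[
 \E[\mathbf 1_\G H_{k,n}^2]=\E[\mathbf 1_\G W_{12}^N]
 \le2N!\,\lambda^{-N}\E[\mathbf 1_\G e^{\lambda W_{12}}],
\]
and the inequality uses the symmetry $x_1\mapsto-x_1$. Choose $\lambda$ as in
\eqref{eq:stirling} with $\nu=n$. The weight $e^{\lambda W_{12}}$ has mean
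$(1-\lambda^2)^{-k/2}$. Under the tilted law the rows are independent
Gaussians, and their covariance has the eigenvalue
\[
 (1-\lambda)^{-1}=1+\tau\vartheta,\qquad
 \vartheta=\tau+\sqrt{1+\tau^2}\in[1+R,5].
\]
Lemma~\ref{lem:edge} and \eqref{eq:stirling} now give
$\E[\mathbf 1_\G H_{k,n}^2]\le CNe^{-cNR^3}\sigma_{k,n}^2$ and
$\Pp(\G^c)\le CNe^{-cNR^3}$. Apply Cauchy--Schwarz on $\G$ and on $\G^c$.

For $k<n/2$ we use Wick's formula $H_{k,n}=\E_g\prod_i\langle g,x_i\rangle$,
where $g$ is standard Gaussian in $\R^k$. (An exponential Wick obstruction for
the complex model with few rows appears in \cite{ZC}.) It gives
$\E|H_{k,n}|\le(2/\pi)^n2^n(k/2)_n$. The binomial series at $4/5$ shows that
$(k/2)_n/n!\le(5/4)^n5^{k/2}\le2^n$. Hence
$(\E|H_{k,n}|)^2\le N(8/\pi^2)^n\sigma_{k,n}^2$.
\end{proof}

\subsection{The fourth moment}

From here through Section~\ref{sec:columns}, put $\tau=\sqrt{N/k}$. Let $K$ be
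a large absolute constant. The constants $c,C$ do not depend on $K$ until it
is fixed at the end of Section~\ref{sec:columns}. Call $\delta$
\emph{admissible} if
\[
 K(N\tau^3+\log N)\le\delta\le N/K,
\]
and then put
\[
 r=(\delta/N)^{1/3},\qquad \ell=\ell(\delta)=2\lceil20\delta/r\rceil .
\]
Thus $K^{1/3}\tau\le r\le K^{-1/3}$, $N\le e^{\delta/K}$ and $2\ell\le Nr$.
Increasing $k$ preserves admissibility.

\begin{proposition}[Truncated fourth moment]\label{prop:four}
Let $\delta$ be admissible. Outside probability $e^{-20\delta}$,
\begin{equation}\label{eq:four}
 Z_{j,d}\,\|\rho_t(\psi_{j,d})\|_F\le e^{C\delta}r^t
\end{equation}
for all $N/2\le j\le N$, all $d\le Nr$ with $j-d$ even, and all
$t\le\min\{\delta,d/2\}$.
\end{proposition}

\begin{proof}
Fix $j,d,t$, and put $2\nu=j-d$ and $W=W^{(j)}$. By Lemma~\ref{lem:edge}(a),
there is an absolute $A$ such that $\G=\{\|\widehat W\|\le2+A^2r^2\}$ fails
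with probability at most $e^{-21\delta}$. By Markov's inequality and a union
bound, it suffices to prove
\[
 S:=\E[\mathbf 1_\G Z_{j,d}^2\|\rho_t\|_F^2]\le e^{C\delta}r^{2t}.
\]
Contracting four copies of the cofactor tensor gives
\[
 d!^2\|\psi_{j,d}\|^4\|\rho_t\|_F^2
 =\mathcal L\left[(Q_{12}Q_{34})^{d-t}(Q_{13}Q_{24})^t
 \frac{(\tr u^{\T}Wu/2)^{4\nu}}{(4\nu)!}\right].
\]
After \eqref{eq:rot}, the expected bracket on $\G$ is a homogeneous polynomial
$P(Q)$ of degree $2j$. For such a polynomial,
$\mathcal D^jP(0)=j!\,e^{\mathcal D}P(0)=j!\,\E P(Q)$, where $Q$ is now the
complex symmetric matrix with zero diagonal and
\[
 Q_{12}=\overline{Q_{34}}=\alpha,\qquad Q_{13}=\overline{Q_{24}}=\beta,\qquad
 Q_{14}=\overline{Q_{23}}=\gamma,
\]
and $\alpha,\beta,\gamma$ are independent standard complex Gaussians.

Integrating out the radius of $(\alpha,\beta,\gamma)$ produces the factor
$(j+2)!/2$ and leaves $\|Q\|_F^2=4$. Take $\lambda$ as in \eqref{eq:stirling},
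and apply
\[
 \frac{|z|^p}{p!}\le C\sqrt p\,\lambda^{-p}\int_0^{2\pi}
 e^{\lambda\operatorname{Re}(e^{i\varphi}z)}\,d\varphi
\]
with $p=4\nu$ and $z=\tr(QW_{[4]})/2$. Since
$\binom jd\sigma_{k,\nu}^2=j!(k/2)_\nu/(d!\,\nu!)$ and $t\le d-t$, we obtain
\begin{equation}\label{eq:S}
 S\le N^C\sup_{Q,\varphi}\;|\alpha\beta|^{2t}\,
 \frac{(1-\lambda^2)^k}{\det(I-\lambda\Theta)^{k/2}}\;\Pp_\Theta(\G),
 \qquad\Theta=\operatorname{Re}(e^{i\varphi}Q).
\end{equation}
Under $\Pp_\Theta$, the rows have covariance
$(I-\lambda\Theta)^{-1}\oplus I_{j-4}$. We bound the three factors in terms of
\[
 R=(\|\Theta\|-1)_+\le1,\qquad
 \kappa=4-\|\Theta\|_F^2=\|\operatorname{Im}(e^{i\varphi}Q)\|_F^2 .
\]

The eigenvalues of $\Theta$ satisfy $\sum(1-\theta_i^2)=\kappa$ and
$1-\theta_i^2\ge-3R$. Hence $|1-\theta_i^2|\le\kappa+9R$. It follows that
$QQ^*=I+O(R+\sqrt\kappa)$. As $(QQ^*)_{23}=2\alpha\overline\beta$, this gives
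\begin{equation}\label{eq:ab}
 |\alpha\beta|^3\le C(R^3+\kappa).
\end{equation}

Because $\tr\Theta=0$, the ordered eigenvalues are within $C(R+\kappa)$ of
$(1,1,-1,-1)$. Moreover $\tr\Theta^3=\sum(\theta_i^3-3\theta_i)
=O((R+\kappa)^2)$, since $\theta^3-3\theta$ is stationary at $\pm1$. The
logarithm of the second factor in \eqref{eq:S} is therefore
\[
 \sum_{m\ge2}\frac{k\lambda^m}{2m}\bigl(\tr\Theta^m-2-2(-1)^m\bigr)
 \le N\bigl[-c\kappa+C\tau(R+\kappa)^2+C\tau^2(R+\kappa)\bigr].
\]

Finally, $\lambda=\sqrt{j/k}\,(1+O(r))$. If $R$ exceeds a large constant times
$r$, then Lemma~\ref{lem:edge}(b) applies with $R/2$ in place of $R$. In all
cases $\Pp_\Theta(\G)\le e^{C\delta-cNR^3}$.

Since $\tau\le r$ and $r$ is small, the last two factors have product at most
$e^{C\delta-cN(R^3+\kappa)}$. With $y=|\alpha\beta|/r$, \eqref{eq:ab} gives
$S\le e^{C\delta}r^{2t}\sup_{y\ge0}y^{2t}e^{-c\delta y^3}$. The supremum is at
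most $e^{C\delta}$ because $t\le\delta$.
\end{proof}

\section{Comparison in the row dimension}

\begin{proposition}[A large cofactor tensor]\label{prop:rows}
Let $\delta$ be admissible and $j=N-2\ell$. Outside probability
$e^{-1.4\delta}$, some even $d\le2\ell$ has $Z_{j,d}\ge e^{-\delta}/N$.
\end{proposition}

In this section we omit the index $j$, and $d$ runs over the even integers in
$[0,j]$. Put
\[
 s=1.45,\qquad \nu_d=(j-d)/2,\qquad w_d=e^{-r|d-\ell|},\qquad
 F_k=e^{-\delta}+\sum_dw_dZ_d .
\]

\begin{lemma}[Adding one row]\label{lem:row}
If $\delta$ is admissible, then
$\E F_k^{-s}\le e^{C\tau^3r^2}\,\E F_{k+1}^{-s}+e^{-4\delta}$.
\end{lemma}

\begin{proof}
Let $y\in\R^j$ be the new row, so that $W'=W+yy^{\T}$. Write $F=F_k(W)$,
$F'=F_{k+1}(W')$ and $\Delta=F'-F$. Primes refer to $W'$, normalized for $k+1$
rows. All $L^q$ norms are taken in $y$ with $W$ fixed.

\emph{Step 1: a small parameter.} Let
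$\omega_d=\|\rho_1\|_F^2+\|\rho_2\|+\|\rho_4\|^2$, evaluated at $\psi_d$, with
$\omega_0=\omega_2=3$. Define
\[
 \eta^2=r^2+F^{-1}\sum_dw_dZ_d\,\omega_d,\qquad\text{so that }
 \tau\le r\le\eta\le2.
\]
We claim that $\eta\le Cr$ outside probability $e^{-10\delta}$. The sum of
$w_dZ_d$ over $|d-\ell|>\ell/2$ has mean at most $Ne^{-20\delta}$, so we may
assume it is at most $e^{-3\delta}$. These terms, and those with
$Z_d\le e^{-3\delta}$, contribute at most $r^2$ to $\eta^2$. For the other
terms, \eqref{eq:four} gives $\|\rho_t\|_F\le e^{C\delta}r^t$ for
$t\le\delta$. Parts (a) and (b) of Lemma~\ref{lem:tensor}, with
$M=\lfloor\delta/4\rfloor$, then give $\omega_d\le Cr^2$.

\emph{Step 2: expansion in the new row.} Since
$\sum_d\psi_d=\exp(\partial^{\T}W\partial/2)\prod_iu_i$,
\[
 Z'_d=\Bigl\|\sum_{m\ge0}f_{d,m}\Bigr\|^2,\qquad
 f_{d,m}=\frac{\partial_y^{2m}\psi_{d+2m}}
 {2^mm!\binom jd^{1/2}\sigma_{k+1,\nu_d}} .
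\]
The tensor $f_{d,m}$ is multiaffine and homogeneous of degree $2m$ in $y$.
Orthogonality of the monomials gives
\[
 \E_y\|f_{d,m}\|^2=\pi_m(\nu_d)Z_{d+2m},\qquad
 \pi_m(\nu)=\binom\nu m\frac{(1/2)_m(k/2)_{\nu-m}}{((k+1)/2)_\nu}\le\tau^{2m}.
\]
Here $\pi_m(\nu)$ is a beta-binomial law with mean $\nu/(k+1)$. The same
orthogonality gives, for a fixed tensor $v$,
\begin{equation}\label{eq:proj}
 \E_y\langle v,f_{d,m}\rangle^2
 \le\tau^{2m}\|v\|^2Z_{d+2m}\|\rho_{2m}(\psi_{d+2m})\|.
\end{equation}
Put $P_l=\sum_dw_d\sum_{m+m'=l}\langle f_{d,m},f_{d,m'}\rangle$, so that
$F'=e^{-\delta}+\sum_lP_l$. Each inner product in $P_l$ has $L^3$ norm at most
$(C\tau)^l(Z_{d+2m}Z_{d+2m'})^{1/2}$. As $w_d\le e^{2mr}w_{d+2m}$, we get
$\|P_l\|_{L^3}\le(C\tau)^lF$.

\emph{Step 3: a correction with conditional mean zero.} Define
\[
 D=\sum_l l\,P_l-\sum_d\frac{2\nu_d}{k+1}w_dZ'_d .
\]
Let $\Gamma$ be the symmetric gradient of $F_{k+1}$ at $W'$. Euler's identity
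for the homogeneous polynomials $Z_d'$ shows that
$D=y^{\T}\Gamma y-\tr(\Gamma W')/(k+1)$. The matrix $\Gamma$ has zero
diagonal, and the estimate for $P_1$, applied at $W'$, gives
$\|\Gamma\|_F\le C\tau F'$.

Given $W'$, the row $y$ is $W'^{1/2}$ times the first $j$ coordinates of a
uniform unit vector in $\R^{k+1}$. Thus $D$ has the conditional law of
$g^{\T}Ag/\|g\|^2$, where $g$ is standard Gaussian in $\R^{k+1}$, $\tr A=0$
and $\|A\|_F\le\|W'\|\|\Gamma\|_F$. Since $\|g\|$ is independent of $g/\|g\|$,
\begin{equation}\label{eq:D}
 \E[D\mid W']=0,\qquad \E[\,|D/F'|^5\mid W']\le C\tau^5(\|W'\|/k)^5 .
\end{equation}

\emph{Step 4: moments of the increment.} We show that
\begin{equation}\label{eq:three}
 \frac{|\E_y(\Delta-D/2)|}{F}+\frac{|\E_y\Delta(\Delta-D)|}{F^2}
 +\frac{\E_y(|\Delta|^3+|D|^3)}{F^3}\le C\tau^3\eta^2 .
\end{equation}
First, $\E_y(\Delta-D/2)=\sum_{d,m}w_dc_m(\nu_d)Z_{d+2m}$, where
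\[
 c_m(\nu)=\pi_m(\nu)\Bigl(1-m+\frac\nu{k+1}\Bigr)-\mathbf 1_{m=0}.
\]
These coefficients sum to zero, and $|c_m|\le m\tau^{2m}$ for $m\ge3$. The
formulas for $\pi_1$ and $\pi_2$ then give
$(c_0,c_1,c_2)=(\nu/k)^2(\frac12,1,-\frac32)+O(\tau^4r)$. For $d\ge4$, the
total coefficient of $Z_d$ is therefore
\[
 (\nu_d/k)^2\bigl(\tfrac12w_d+w_{d-2}-\tfrac32w_{d-4}\bigr)+O(\tau^4r)w_d
 =O(\tau^4r)w_d .
\]
For $d\le2$ it is $O(\tau^4)w_d$, and $w_dZ_d\le\eta^2F$. So the first term
of \eqref{eq:three} is $O(\tau^4\eta)$.

Next put $U=P_2-\sum_dw_dZ_d\,\nu_d/(k+1)$. Both $1-\pi_0$ and $\pi_1$ equal
$\nu/(k+1)+O(\tau^4)$. Hence, up to errors of $L^3$ norm $O(\tau^3F)$,
\begin{equation}\label{eq:DeltaD}
 \Delta=P_1+U,\qquad D=P_1+2U.
\end{equation}
The polynomial $P_1$ lies in the second Wiener chaos, and \eqref{eq:proj}
gives $\|P_1\|_{L^3}\le C\tau\eta F$. Also $\|U\|_{L^3}\le C\tau^2F$. This
bounds the third term of \eqref{eq:three}.

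For the second term we split $U$ into chaoses. Collecting the coefficient of
each $Z_d$ as above gives $|\E_yU|\le C\tau^2\eta F$. Since $\psi_{d+2}$
vanishes on all diagonals, Wick's formula gives
\[
 \|f_{d,1}\|^2=\tfrac12\pi_1(\nu_d)Z_{d+2}
 \bigl(2+4\langle\rho_1,{:}y^{\otimes2}{:}\rangle
 +\langle\rho_2,{:}y^{\otimes4}{:}\rangle\bigr),
\]
with $\rho_t=\rho_t(\psi_{d+2})$ and $\|\rho_2\|_F^2\le\|\rho_2\|$. The other
terms of $P_2$, namely $\langle f_{d,0},f_{d,2}\rangle$, lie in the fourth
chaos and obey \eqref{eq:proj}. By Cauchy--Schwarz in $d$, the second and
fourth chaos components of $U$ have $L^2$ norms at most $C\tau^2\eta F$ and
$C\tau^2\sqrt\eta\,F$, respectively. Thus $|\E_yP_1U|\le C\tau^3\eta^2F^2$ and
$\E_yU^2\le C\tau^4\eta F^2$. With \eqref{eq:DeltaD}, this proves
\eqref{eq:three}.

\emph{Step 5: conclusion.} The variable
\[
 \Xi=F'^{-s}\Bigl(1+\frac s2\frac D{F'}+\Bigl|\frac D{F'}\Bigr|^5\Bigr)
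\]
is nonnegative. With $a=\Delta/F$ and $b=D/F$,
\[
 F^s\,\Xi\ge1-s(a-b/2)+\tfrac12s(s+1)a(a-b)-C(|a|^3+|b|^3).
\]
For $|a|\le1/2$ this is Taylor's formula, and otherwise the right side is
negative when $C$ is large. Now \eqref{eq:three}, Step~1 and
$F^{-s}\le e^{s\delta}$ give
$\E\Xi\ge(1-C\tau^3r^2)\E F^{-s}-e^{-5\delta}$. On the other hand,
\eqref{eq:D}, split according to whether $\|W'\|\le9k$, gives
$\E\Xi\le(1+C\tau^5)\E F'^{-s}+Ce^{s\delta-ck}$. The last term is at most
$e^{-5\delta}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rows}]
The variable $Z_{j,\ell}$ is an average of copies of $Z_{j-\ell+1,1}$. By
Jensen's inequality, $\E F_k^{-s}\le\E(e^{-\delta}+Z_{j-\ell+1,1})^{-s}$. For
$k\ge N^2$, \eqref{eq:VZ} and \eqref{eq:zhao} bound this by
$N^C+Ce^{s\delta-ck}\le N^C$. For smaller $k$, iterate Lemma~\ref{lem:row} up
to $N^2$ rows. Since $\sum_{k'\ge k}(N/k')^{3/2}\le3N\tau$, in all cases
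\[
 \E F_k^{-s}\le N^Ce^{CN\tau r^2}\le e^{\delta/100}
\]
when $K$ is large. Hence $\Pp\{F_k\le3e^{-\delta}\}\le3^se^{-1.44\delta}$. The
terms with $d>2\ell$ contribute at most $e^{-\delta}$ to $F_k$, outside
probability $Ne^{-39\delta}$. Off these two events,
$\sum_{d\le2\ell}Z_d\ge e^{-\delta}$.
\end{proof}

\section{Column exposure and the inverse moment}\label{sec:columns}

For $1\le d\le N/4$, put
\[
 Y_d=Z_{N-d,d},\qquad p_d=\|\rho_1(\psi_{N-d,d})\|_F^2 .
\]
Both are determined by $\mathcal F_{N-d}=\sigma(x_1,\ldots,x_{N-d})$, and
$p_1=1$. Assume $\tau\le1/8$. The event
$\mathcal E=\{\lambda_{\min}(W^{(N-1)})\ge(1-4\tau)k\}$ fails with probability
at most $2e^{-N/2}$.

\begin{lemma}[Adding one column]\label{lem:column}
For $2\le d\le N/4$ there are positive $\mathcal F_{N-d+1}$-measurable
variables $\xi_d$ such that
$Y_{d-1}\ge e^{-C(\tau+d/N)}\xi_dY_d$ on $\mathcal E$, and
\[
 \E[\xi_d^{-1/2}\mid\mathcal F_{N-d}]\le C\log(eN/d),\qquad
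 \E[\xi_d^{-100}\mid\mathcal F_{N-d}]\le e^{C_0p_d}\ \text{ if }p_d\le\tfrac1{400}.
\]
\end{lemma}

\begin{proof}
Let $j=N-d$, $X=[x_1\ \cdots\ x_j]$ and $x=x_{j+1}$. By expansion along $x$,
the monomials of $\psi_{j+1,d-1}$ that omit $u_{j+1}$ sum to
$\partial_{X^{\T}x}\psi_{j,d}$. After normalization, \eqref{eq:rho} gives
\[
 Y_{d-1}\ge\frac{j-d+2}{j+1}\cdot\frac{x^{\T}X\rho_1X^{\T}x}{k+j-d}\,Y_d .
\]
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\rho_1$. On $\mathcal E$,
the $i$th eigenvalue of $X\rho_1X^{\T}$ is at least $(1-4\tau)k\mu_i$. We may
therefore take $\xi_d=\sum\mu_ig_i^2$, where the $g_i$ are the coordinates of
$x$ in an ordered eigenbasis of $X\rho_1X^{\T}$. Its conditional Laplace
transform satisfies
\[
 \prod_i(1+2t\mu_i)^{-1/2}\le\min\Bigl\{
 \bigl(1+2t+2t^2(1-p_d)\bigr)^{-1/2},\ (1+2tp_d)^{-1/(2p_d)}\Bigr\}.
\]
The first bound comes from expanding the product. The second is Jensen's
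inequality for the convex function $\mu^{-1}\log(1+2t\mu)$. By
Lemma~\ref{lem:tensor}(c), $1-p_d\ge(d-1)/N$, so integrating the first bound
against $t^{-1/2}$ gives the first estimate. The second bound gives a
conditional moment at most $\prod_{i=1}^{100}(1-2ip_d)^{-1}$.
\end{proof}

\begin{proposition}[Many rows]\label{prop:many}
There is an absolute $\tau_0>0$ such that
$\E\widehat V_{k,n}^{-1/2}\le N^Ce^{CN\tau^3}$ whenever $\tau\le\tau_0$.
\end{proposition}

\begin{proof}
Bounded $N$ is covered by \eqref{eq:zhao}. For large $N$ and small $\tau_0$,
the admissible integers form a nonempty range $[\delta_0,\delta_1]$, with
$\delta_0=\lceil K(N\tau^3+\log N)\rceil$ and $\delta_1=\lfloor N/K\rfloor$.
Call $d$ \emph{bad} if $p_d>1/400$. Let $d_*\ge1$ be the largest bad index
not exceeding $\ell(\delta_1)$. Then $N-d_*$ is a stopping time.

\emph{Step 1: good events.} For admissible $\delta$, let $\mathcal A_\delta$
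be the event on which \eqref{eq:four} holds, some $d_0\in[\ell,2\ell]$ has
$Y_{d_0}\ge e^{-2.42\delta}$, and
\begin{equation}\label{eq:mart}
 \prod_{d<i\le d',\ i\text{ not bad}}\xi_i^{-100}e^{-C_0p_i}\le e^{2\delta}
 \qquad(1\le d<d'\le2\ell).
\end{equation}
Each product has mean at most one, so \eqref{eq:mart} fails with probability
at most $N^2e^{-2\delta}$.

To find $d_0$, let $j=N-2\ell$. For even $d\le2\ell$, put $d'=\ell+d/2$. Then
$Y_{d'}$ is the average of the copies of $Z_{j,d}$ formed from the $j$-element
subsets of the first $N-d'$ columns. Exchangeability gives
$\E[Z_{j,d}/Y_{d'}]=1$. Thus $Y_{d'}\ge e^{-1.4\delta}Z_{j,d}$ for all such
$d$, outside probability $Ne^{-1.4\delta}$. Propositions~\ref{prop:four}
and~\ref{prop:rows} now give $\Pp(\mathcal A_\delta^c)\le e^{-1.35\delta}$.

\emph{Step 2: descent to the first bad index.} Work on
$\mathcal A_\delta\cap\mathcal E$. Put $M=\lceil C_1\delta/\log(1/r)\rceil$,
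with $C_1$ a large absolute constant. If $i\le2\ell$ and
$Y_i\ge e^{-2.5\delta}$, then
\begin{equation}\label{eq:p}
 \sqrt{p_i}\le\min\{1,2M/i\}+r^{3/4}.
\end{equation}
This is trivial for $i\le2M$. Otherwise it follows from \eqref{eq:four} and
Lemma~\ref{lem:tensor}(a), because $e^{C\delta/M}\le r^{-1/4}$.

Let $d_\delta$ be the largest bad index not exceeding $d_0$. We claim that
$Y_d\ge e^{-2.5\delta}$ for $d_\delta\le d\le d_0$. Suppose this is known on
$(d,d_0]$. By \eqref{eq:p}, the sum of $p_i$ over that range is at most
$C(M+\ell r^{3/2})$. Lemma~\ref{lem:column} and \eqref{eq:mart} give
\begin{align*}
 \log Y_d&\ge-2.44\delta-C(M+\ell r^{3/2}+\ell\tau+\ell^2/N)\\
 &\ge-2.44\delta-C\delta\Bigl(\frac1{\log(1/r)}+\sqrt r+\frac\tau r\Bigr)
 \ge-2.5\delta
\end{align*}
for large $K$. This proves the claim by downward induction.

Applying \eqref{eq:p} at $d_\delta$ gives $d_\delta\le CM\le\delta$. In
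particular, there is no bad index in $(\delta,\ell(\delta)]$. These intervals
overlap for consecutive integers $\delta$. Hence, if $\mathcal E$ and all
$\mathcal A_{\delta'}$ with integer $\delta'\in[\delta,\delta_1]$ occur, then
\begin{equation}\label{eq:stop}
 d_*=d_\delta\le CM,\qquad Y_{d_*}\ge e^{-2.5\delta}.
\end{equation}

\emph{Step 3: the last columns.} With $C_2$ a large absolute constant, put
\[
 T=Y_{d_*}^{-1/2}\prod_{d=2}^{d_*}C_2\log(eN/d).
\]
By the arithmetic--geometric mean inequality,
$\prod_{d\le m}\log(eN/d)\le(\log(e^2N/m))^m$. Under \eqref{eq:stop}, the
product in $T$ is therefore at most
$\exp\{C\delta\log\log(1/r)/\log(1/r)\}\le e^{0.05\delta}$. Fix $K$ large
enough for all the preceding estimates. For integers
$\delta\in[\delta_0,\delta_1]$, we have shown that
\begin{equation}\label{eq:tail}
 \Pp\{T>e^{1.3\delta}\}\le Ce^{-1.35\delta}.
\end{equation}
On $\mathcal E$, \eqref{eq:VZ} and Lemma~\ref{lem:column} give
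$\widehat V_{k,n}\ge cY_{d_*}\prod_{d=2}^{d_*}c\,\xi_d$. Conditioning at the
stopping time and using \eqref{eq:tail}, we get
\[
 \E\bigl[\widehat V_{k,n}^{-1/2};\ \mathcal E,\ T\le e^{1.3\delta_1}\bigr]
 \le C\,\E[T;\ T\le e^{1.3\delta_1}]\le Ce^{1.3\delta_0}.
\]
The complementary event has probability at most $Ce^{-N/K}$. By
Cauchy--Schwarz and \eqref{eq:zhao} with $s=1$, it contributes at most
$N^Ce^{CN\tau^2-N/(2K)}$. This is at most $N^C$ when $\tau_0$ is small.
\end{proof}

\section{Small row dimension}\label{sec:few}

\begin{proposition}[Two rows suffice]\label{prop:few}
For all $k\ge2$ and $n\ge1$, $\E V_{k,n}^{-1/2}\le C^n/n!$.
\end{proposition}

\begin{proof}
As a function of one column $x_i$, the variance is a positive semidefinite
form $x_i^{\T}Ax_i$, with Laplace transform $\det(I+2tA)^{-1/2}$. By
interlacing, this transform can only increase when $x_i$ is projected onto the
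first two coordinates. Projecting every column in turn reduces the claim to
$k=2$.

Let $\theta_i$ be the angle of $x_i\in\R^2$. Put $\zeta_i=e^{2\mathrm i\theta_i}$ and
$g_j(z)=\prod_{i\le j}(1+\zeta_iz)=\sum_ae_a^{(j)}z^a$. Wick's formula in
polar coordinates gives $|H_{2,n}|=2^{-n}n!\,|e_n^{(N)}|\prod_i\|x_i\|$. For
$1\le l\le N$, define
\[
 T_l=\max_{n-l\le a\le n}|e_a^{(N-l)}|.
\]
Then $T_N=1$ and $V_{2,n}^{1/2}\ge2^{-n}n!\,T_1\prod_{i<N}\|x_i\|$. The radii
are independent of the angles and have finite inverse moments. It thus
suffices to prove $\E T_1^{-1}\le C^N$.

For $\zeta$ uniform on the circle and $0<\gamma<1$,
$\E|A+B\zeta|^{\gamma-1}\le(C/\gamma)\max\{|A|,|B|\}^{\gamma-1}$. Since
$e_a^{(j+1)}=e_a^{(j)}+\zeta_{j+1}e_{a-1}^{(j)}$, it follows that
\begin{equation}\label{eq:sub}
 \E[T_{l-b}^{\gamma-1}\mid\zeta_1,\ldots,\zeta_{N-l}]
 \le(C/\gamma)^b\,T_l^{\gamma-1}.
\end{equation}
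A determinant lets us raise the order of the inverse moment above one. For
$l\ge2$, put $j=N-l$, $h=\lfloor l/2\rfloor+1$ and
$b=\lfloor h/2\rfloor\ge l/5$. Let
\[
 J=\det\bigl(e^{(j)}_{n-h+1+a-a'}\bigr)_{0\le a,a'<h}.
\]
As $n-h+1=\lceil j/2\rceil\le j$, the dual Jacobi--Trudi identity shows that
$J$ is a nonzero Schur polynomial. It has integer coefficients and degree at
most $h$ in each $\zeta_i$. If $P$ is a polynomial in one variable of degree
at most $h$, with leading coefficient $A$, then H\"older's inequality over its
roots gives $\E|P(\zeta)|^{-1/(2h)}\le C|A|^{-1/(2h)}$. Iterating over the
variables gives $\E|J|^{-1/(2h)}\le C^N$.

Column $a'$ of the determinant lists the coefficients of
$z^{n-h+1},\ldots,z^n$ in $z^{a'}g_j$. For $a'<h-b$, unitriangular column
operations replace it by the same coefficients of $z^{a'}g_{j+b}$. These are
at most $T_{l-b}$ in modulus, and all other entries are at most $2^N$.
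Hadamard's inequality gives $|J|\le h^{h/2}2^{Nb}T_{l-b}^{h-b}$. Hence
\[
 T_{l-b}^{-1}\le L:=C^N\max\{1,|J|^{-2/h}\},\qquad \E L^{1/4}\le C^N,
\]
and $L$ depends only on $\zeta_1,\ldots,\zeta_{N-l}$. For $\gamma\le1/100$,
\eqref{eq:sub} and H\"older's inequality with exponent $1/(8\gamma)$ yield
\[
 \E T_{l-b}^{-1-\gamma}\le(C/\gamma)^b\,\E[L^{2\gamma}T_l^{\gamma-1}]
 \le(C/\gamma)^l\,C^{N\gamma}\max\{1,\E T_l^{-1-10\gamma}\}.
\]
Start at $l=N$ and repeat the step $l\mapsto l-b$ until $l=1$, using
$\gamma=10^{-i-1}$ in the $i$th step. That step begins with
$l\le(4/5)^{i-1}N$, so the logarithms of the factors sum to $O(N)$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} determines the order of the exponent for every $k\ge2$.
It does not identify the leading constant or the best power of $n$. For
$k\gtrsim n^2$, the explicit coefficient $O(n^{3/8})$ of \cite{Z} is more
precise than our unspecified polynomial.

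We have not treated complex Gram hafnians. The spike in
Section~\ref{sec:lower} was computed for real columns, so the exponent $5/3$
need not carry over. The complex small ball threshold is not determined here.

\appendix
\section{Proof of the edge estimates}\label{app:edge}

Part (a) follows the summation by parts method of Ledoux and Rider \cite{LR}.
We use the bidiagonal model of \cite{DE}, in its spiked form \cite{BV}. Take a
standard $k\times j$ Gaussian matrix and multiply its first column by $\mu$.
Householder reflections reduce it to an upper bidiagonal matrix $B$ with
$\min\{k,j\}$ rows and entries
\[
 B_{11}=\mu\alpha_1,\qquad B_{ii}=\alpha_i\ (i\ge2),\qquad B_{i,i+1}=\beta_i,
\]
where $\alpha_i\sim\chi_{k-i+1}$ and $\beta_i\sim\chi_{j-i}$ are independent.
The eigenvalues of $BB^{\T}$ are the nonzero eigenvalues of the Gram matrix.

\begin{proof}[Proof of Lemma~\ref{lem:edge}(a)]
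Take $\mu=1$, $A=(BB^{\T}-(k+j)I)/\sqrt{kj}$ and $h_i=i/\sqrt{kj}$. The matrix
$A$ is tridiagonal, with
\[
 \E A_{ii}=-(h_{i-1}+h_i),\qquad A_{i,i+1}\ge0,\qquad \E A_{i,i+1}\le1-h_i.
\]
It suffices to bound $\pm\sum A_{ii}v_i^2+2\sum A_{i,i+1}v_iv_{i+1}$ over unit
vectors $v\ge0$, extended by zeros. Put $E^2=\sum(v_{i+1}-v_i)^2$. For the
plus sign, the mean is at most $2\sum v_iv_{i+1}\le2-E^2$. For the minus sign
it is at most
\[
 \sum_i\bigl[2v_iv_{i+1}+h_i(v_{i+1}-v_i)^2\bigr]\le2-E^2/2,
\]
since $h_i\le1/2$ when $k\ge4j$.

Let $(\epsilon_i)$ be the centered diagonal or the centered superdiagonal.
Its terms are independent, and $\E e^{t\epsilon_i}\le e^{Ct^2/j}$ for
$|t|\le cj$. Divide the indices into blocks of length $\lceil1/R\rceil$, and
fix a small absolute $\gamma>0$. By Doob's inequality, all initial partial
sums in all blocks are at most $\gamma R$ in modulus, outside probability
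$Cje^{-c\gamma^2jR^3}$. Summation by parts then gives, for any sequence
$(b_i)$,
\[
 \Bigl|\sum_i\epsilon_ib_i\Bigr|
 \le\gamma R\Bigl(R\sum_i|b_i|+2\sum_i|b_{i+1}-b_i|\Bigr).
\]
For $b_i=v_i^2$ or $b_i=v_iv_{i+1}$, this is at most $\gamma R(R+4E)$. The
form is therefore at most $2-E^2/2+3\gamma R(R+4E)\le2+R^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}(b)]
We may assume that $jR^3$ is large. Diagonalize $\Sigma$ and delete the three
columns belonging to its other eigenvalues. By interlacing, it suffices to
treat the bidiagonal model with $j-3$ columns and
$\mu^2=1+\vartheta\sqrt{j/k}$.

Put $q=\operatorname{sgn}(\vartheta)/(1+R)$. Let $v$ be the unit vector with
$v_i$ proportional to $q^i$ for $i<\min\{k,j-3\}$ and zero afterwards. Then
$\max v_i^2\le CR$ and $\sum iv_i^2\le C/R$, so
\[
 \frac{\E\|B^{\T}v\|^2-k-j}{\sqrt{kj}}
 =\vartheta(1-q^2)+2q+O\Bigl(\frac1{jR}\Bigr).
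\]
The main term has the sign of $\vartheta$ and modulus at least
$1+R+(1+R)^{-1}\ge2+R^2/2$. The error is at most $R^2/8$. On the event in (b),
$\|B^{\T}v\|$ therefore differs from its root mean square, which is
$O(\sqrt k)$, by at least $c\sqrt j\,R^2$. This norm is a $C\sqrt R$-Lipschitz
function of the Gaussians defining the chi variables. Gaussian concentration
bounds the probability by $Ce^{-cjR^3}$.
\end{proof}

\end{document}
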